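\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Si}{\mathop{\rm Si}}
\newcommand{\head}[1]{\vspace{0.5cm}\par{\bf #1}\par\vspace{0.5cm}}
\begin{document}
\begin{center}
\begin{large}
{\bf On the sign of the non-analytic terms and the $T\ln T$ specific heat
at a clean ferromagnetic quantum phase transition}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

Crisan, Grosu and Bodea [1], answering Belitz and Kirkpatrick [2], maintained
that the model used in Ref.[3] to obtain $C_V\sim T\ln T$ has no non-analytic
contribution. The objection was that such contributions make the transition of
a clean itinerant ferromagnet first order [4]. We show that the non-analytic
terms are present, but that they can have the sign which protects the critical
point. This happens in $d=3$ for a spherical Fermi surface, without disorder or
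spin-orbit coupling.

For a uniform exchange splitting $\Delta$, and to second order in a modulated
splitting $\sqrt2\,\Delta\cos\vec Q\cdot\vec r$, we write the non-analytic part
of the ground-state energy as
$$-\frac{W}{48\pi^3v_F^3}\,\Delta^4\ln\frac1{|\Delta|}
\qquad\mbox{and}\qquad
-\frac{V}{48\pi^3v_F}\,\Delta^2Q^2\ln\frac1Q .\eqno{(1)}$$
The accepted signs are $W>0$, which forces a first-order transition, and $V>0$,
which favours a modulated state. We calculate $W$ and $V$ to all orders in the
spin-channel Landau parameters $F_l$, at first order in $1/N$, where $N$ is the
number of electron flavours. The results are the following.

(i) $W$ and $V$ are given by Eq.(6) for any finite set of $F_l$, up to and
including the Stoner point $F_0=-1$.

(ii) At the Stoner point of the model with $F_0$ and $F_1$ only,
$$W<0\ \ \mbox{for}\ -0.6\le F_1\le-0.28,\qquad
V<0\ \ \mbox{for}\ -0.4\le F_1\le0 .$$

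(iii) Take any such finite set at the Stoner point and add one harmonic
$F_l=(-1)^lb/l$. As $l\to\infty$, $W\to W-4b$ and $V\to V-b/3$. An arbitrarily
small change of the Landau function can therefore make both coefficients
negative.

When both are negative, for instance at $F_1=-1/3$, the transition at this order
is continuous and $C_V\sim T\ln(1/T)$. Higher orders in $1/N$ are not treated.
We first recall the experimental situation and the earlier work.

\head{A. Experimental situation and the phenomenological susceptibility}

The alloy $Ni_xPd_{1-x}$ has a logarithmic $C_V/T$ near its critical
concentration [5], as the theory of Hertz [6] and Millis [7] predicts for
$d=z=3$. Many clean compounds, such as $MnSi$, $ZrZn_2$ and $UGe_2$, have a
first-order transition at low temperature instead [8].

Following Doniach and Wohlfarth [9], Refs.[1,3] describe the polarized metal by
a transverse susceptibility which, at Matsubara frequency $\omega>0$, has the
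form
$$\chi^{-1}(\vec q,\omega)=\delta+cq^2+c'\frac{\omega}{q}
+ic''\frac{\Delta\,\omega}{q^2}.\eqno{(2)}$$
The last term is the first of a series in $\Delta/v_Fq$. We shall see that this
series produces the logarithms (1) when the zero-point energy of the
fluctuations is calculated. Starting from the Lindhard function does not exclude
them, and the order of the transition depends on their sign.

\head{B. Earlier results on the sign}

A logarithmic field dependence of $\chi$ was discussed by Misawa and by Barnea
and Edwards [10]. Belitz, Kirkpatrick and Vojta (BKV) found $V>0$ at second order
in the interaction [11], and deduced the first-order transition from $W>0$ [4].
The same signs lead to a spiral phase [12]. Ref.[11] mentions the higher Landau
parameters as a possible, though unlikely, cause of a change of sign.

The closest work is that of Chubukov, Maslov and Millis [13] and of Maslov and
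Chubukov [14]. They separated backscattering from the other processes and found
a third-order term of the opposite sign. Ref.[14] shows, with a two-harmonic
amplitude, that the sign can be reversed in a $d=2$ Fermi liquid, and argues that
it depends on the amplitude in $d=3$ too. The idea of varying the angular
structure of the interaction is thus theirs. Near the ferromagnetic critical
point, however, they obtained the BKV sign in both dimensions, with $\ln$
weakened to $\ln\ln$ in $d=3$. A different way to keep the critical point is to
remove the soft modes by spin-orbit coupling in a metal without inversion
symmetry [15].

The question is still disputed. Belitz and Kirkpatrick [16] hold that the sign
follows from a general physical argument, and that no calculation supports a
reversal leading to a critical point. Miserev, Loss and Klinovaja [17] list as
open both the $d=3$ prefactor for a strongly anisotropic amplitude and its sign
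at the coupling where the transition occurs.

\head{C. The model and the general expressions}

We take $N$ flavours of spin-$1/2$ electrons in a unit volume, with
$$H=\sum_{\vec k\alpha}\frac{k^2}{2m_e}c^\dagger_{\vec k\alpha}c_{\vec k\alpha}
+\frac1{2N\nu}\sum_{\vec q}w(q)\sum_{lm}f_l\,
\vec M_{lm}(\vec q)\cdot\vec M_{lm}(-\vec q),\eqno{(3)}$$
$$\vec M_{lm}(\vec q)=\sum_{\vec k\alpha}Y_{lm}(\hat k)\,
c^\dagger_{\vec k-\vec q/2,\alpha}\vec\sigma\,c_{\vec k+\vec q/2,\alpha}.$$
Here $\nu$ is the density of states of one flavour and $f_l=F_l/(2l+1)$. The
$Y_{lm}$ are real harmonics, smoothly cut off near $k=0$ for $l>0$. They satisfy
$\langle Y_{lm}^2\rangle=1$, where the brackets denote the average over the
direction $\vec n$. Finitely many $f_l$ are non-zero, $f_l>-1$ for $l\ge1$, and
$\delta=1+F_0\ge0$. The smooth function $w$ decreases from $w(0)=1$ and vanishes
above a momentum much smaller than $k_F$. The density is fixed, and a density
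repulsion of the same range, which prevents collapse, is understood.

For $N\to\infty$ this is a Fermi liquid with Landau parameters $F_l$ and a
continuous Stoner transition at $\delta=0$. The magnetization is proportional to
$\Delta+O(\Delta^3)$. The next term of the energy, $E_1$, is the sum of the ring
diagrams in the field $\Delta$. (For the $T^3\ln T$ term of $C_V$, an expression
in Landau parameters was given in Ref.[18].) We set $v_F=1$, and let $A$ be the
operator on functions of $\vec n$ with eigenvalues $A_l=f_l/(1+f_l)$.

In the spin-flip bubble, let $\epsilon=\vec k\cdot\vec q/m_e-\Delta$ be the
difference of the two electron energies, and $\xi$ their mean measured from the
Fermi level. The difference of the occupation numbers is
$\epsilon\int_{-1/2}^{1/2}\delta(\xi+t\epsilon)dt$. The bubble is therefore the
Fermi-surface average of $Y_{lm}Y_{l'm'}[1-\omega/(\omega+i\epsilon)]$, with
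corrections of second order in $q$ and $\Delta$.

In a slowly varying collinear field the pair acquires the phase
$\exp(i\int\Delta)$ along its straight path. This replaces $\omega+i\epsilon$ by
$\omega+\vec n\cdot\nabla-i\Delta(\vec r)$. The bubbles without spin flip have no
such phase, so their leading part does not depend on $\Delta$. Dropping the
constant $\Tr\ln(1+f)$, we obtain for the long-wavelength part
$$E_1=\frac1\pi{\rm Re}\int_0^\infty d\omega\,\Tr\ln\left[1-\omega A\,
\big(\omega+\vec n\cdot\nabla-i\Delta(\vec r)\big)^{-1}\right].\eqno{(4)}$$

Put $s=\omega/q$, take $\vec q$ along axis 3, and define
$$R=\frac1{s+in_3},\qquad G=(s+in_3-sA)^{-1},\qquad
g(s)=\langle R\rangle=\arctan\frac1s .\eqno{(5)}$$
The $l=0$ bubble is $1-s\,g(s-i\Delta/q)$. Since $g(z)=\pi/2-z+z^3/3-\ldots$, its
first terms give Eq.(2).

The term of order $\Delta^4$ in the logarithm (4) is
$-\frac14(\Delta/q)^4\Tr(G^4-R^4)$. For the modulated field the second-order term
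is $\frac12\Delta^2\Tr(G_{\vec q}G_{\vec q+\vec Q}-R_{\vec q}R_{\vec q+\vec Q})$,
with the dimensions restored. The $Q^2$ part of $G_{\vec q+\vec Q}$ is
$-G(\vec n\cdot\vec Q)G(\vec n\cdot\vec Q)G$. In both cases the momentum integral
is $\int dq/q$. It is cut off at $q\sim\Delta$ or $q\sim Q$, and the smaller
momenta give $O(\Delta^4)$ or $O(\Delta^2Q^2)$ by scaling. Averaging over the
angle between $\vec Q$ and $\vec q$, we obtain Eq.(1) with
$$W=6\int_0^\infty\! ds\,\Tr(G^4-R^4),\qquad
V=4\int_0^\infty\! ds\,\Tr\Big(\sum_iG^3n_iGn_i-R^4\Big).\eqno{(6)}$$
These expressions include the self-energy, vertex and Aslamazov-Larkin diagrams.

To reach the Stoner point we sum the $l=0$ scattering first. If $A_*$ is the
$l\ge1$ part of $A$, then
$$G_0=R-\frac{R|1\rangle\langle1|R}{g-1/(sA_0)},\qquad
G=G_0+G_0\,sA_*(1-sG_0A_*)^{-1}G_0 .\eqno{(7)}$$
Matrix elements of powers of $R$ between polynomials in $\vec n$ are smooth down
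to $s=0$. Hence $G=R+R\Gamma R$, where the finite matrix $\Gamma$ is bounded at
small $s$ uniformly as $\delta\to0$. At $\delta=0$ we have $1/A_0=0$ and
$$\Gamma=-\frac2\pi|1\rangle\langle1|+O(s).\eqno{(8)}$$
The Hermitian part of $G^{-1}$ is $s/(1+f)$, so $\|G\|\le K/s$. (Here and below
$K$ denotes a constant.) The integrands in Eq.(6) are thus bounded by
$K(1+s)^{-4}$, and $W$ and $V$ are continuous at $\delta=0$. A sign found at the
Stoner point also holds in the adjacent paramagnetic Fermi liquid.

The terms omitted from Eq.(4) do not change these coefficients. At fixed
$\Delta/q$ and $Q/q$ they are of relative order $q$ at most in the dynamic part of
the bubble, and of order $q^2$ in the static part. The latter include $cq^2$,
with $c>0$. Even at $\delta=0$ they compete with the damping $sg$ only for
$s\lesssim q^2$. There the integrands stay bounded, because each critical
propagator $1/(cq^2+sg)$ is accompanied by a factor $O(s+q^2)$. The corrections
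to $\int dq/q$ therefore converge at small $q$.

\head{D. The coefficient of $\Delta^4\ln\Delta$}

For a uniform field, Eq.(4) is a sum of terms
$\phi(s,z)=\Tr\ln[1-sAh(z)]$ with $z=s-i\Delta/q$. Each contributes
$-\int_0^\infty\partial_z^4\phi|_{z=s}\,ds$ to $W$. We use
$$\partial_z^4=\partial_s^4+(\partial_s+\partial_z)
(\partial_z^3-\partial_z^2\partial_s+\partial_z\partial_s^2-\partial_s^3).$$
The second term is a total derivative along $z=s$. At $s=0$ we have $\phi=0$ and
$\partial_s^k\phi=-(k-1)!\Tr(Ah)^k$. The contribution is therefore
$$\Tr\Big[Ah''-\big((Ah)^2\big)'+2(Ah)^3\Big]_{z=0}
+6\int_0^\infty ds\,\Tr\big[(1-sAh)^{-1}Ah\big]^4 .\eqno{(9)}$$

First let $\delta>0$ and $h=R$. Heine's integral for the Legendre function of
the second kind gives
$$g_l(s)\equiv\langle P_l(n_3)R\rangle=(-i)^l\int_0^\infty
\frac{dt}{(s+\sqrt{1+s^2}\cosh t)^{l+1}},\eqno{(10)}$$
and Wallis' formula then gives $(g_l^2)'(0)=-\pi(-1)^l$. Let
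${\cal A}(\vartheta)=\sum(2l+1)A_lP_l(\cos\vartheta)$ be the scattering
amplitude, and write ${\cal A}^2=\sum d_lP_l$. Then $\Tr(AR)^2=\sum d_lg_l^2$,
while $\Tr AR''={\cal A}(0)g''$ vanishes at $s=0$. Thus
$$W=\pi{\cal A}(\pi)^2+2\Tr(AR)^3\big|_{s=0}
+6\int_0^\infty ds\,\Tr(\Gamma R)^4 .\eqno{(11)}$$
The first two terms are the backscattering and third-order contributions of the
kind found in Refs.[13,14]. The integral sums all remaining orders.

Now let $\delta=0$, and keep only $F_1\le0$ besides $F_0$. Put
$a=-A_1=|F_1|/(3-|F_1|)$. By Eq.(7) the determinant is, up to a factor
independent of $\Delta$,
$$g(z)\,[1+sah_0(z)]\,[1+sah_1(z)]^2 ,$$
where
$$h_0=3\langle n_3G_0n_3\rangle=3\Big(\frac1g-z\Big),\qquad
h_1=3\langle n_1^2R\rangle=\frac32\big[(1+z^2)g-z\big].\eqno{(12)}$$
The factor $g$ contributes $(\ln g)'''(0)=4/\pi-16/\pi^3$. At $z=0$,
$$(h_0,h_0',h_0'')=\Big(\frac6\pi,\frac{12}{\pi^2}-3,\frac{48}{\pi^3}\Big),\qquad
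(h_1,h_1',h_1'')=\Big(\frac{3\pi}4,-3,\frac{3\pi}2\Big).$$
Eq.(9) now gives
$$\begin{aligned}W={}&\frac4\pi-\frac{16}{\pi^3}
-\Big(3\pi+\frac{48}{\pi^3}\Big)a
+\Big(9\pi+\frac{36}\pi-\frac{144}{\pi^3}\Big)a^2
-\Big(\frac{27\pi^3}{16}+\frac{432}{\pi^3}\Big)a^3\\
&+6a^4\int_0^\infty ds\,\big(r_0^4h_0^4+2r_1^4h_1^4\big),\qquad
r_j=\frac1{1+sah_j(s)} .\end{aligned}\eqno{(13)}$$

To bound the integral we set $s=\cot\theta$, so that $g=\theta\in(0,\pi/2)$, and
define $e=\theta\cot\theta$. The series $1-e=\sum_{k\ge1}c_k\theta^{2k}$ has
$c_1=1/3$ and all $c_k>0$. In terms of it $h_0=3\sum c_k\theta^{2k-1}$ and
$h_1=3\sum kc_k\theta^{2k-1}$. Also
$h_1=\frac32\langle(1-n_3^2){\rm Re}R\rangle$, with $0<{\rm Re}R\le1/s$. Hence
$$\theta\le h_0\le h_1\le\frac32\theta,\qquad
h_0\le\frac{12}{\pi^2}\theta,\qquad sh_j\le1 .\eqno{(14)}$$
Using $r_j\le1$ and
$\int_0^\infty g^4ds=\frac12\pi^3\ln2-\frac94\pi\zeta(3)<2.25$, we find
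$$W\le0.7573-10.972\,a+35.09\,a^2-66.25\,a^3+167\,a^4 .\eqno{(15)}$$
This polynomial is convex. It is below $-0.05$ at $a=7/68$ ($F_1=-0.28$) and
below $-0.17$ at $a=1/4$ ($F_1=-0.6$). This proves the first half of (ii).

If the positive integral in Eq.(13) is dropped, the remaining cubic is decreasing
and is still positive at $F_1=-0.24$. The BKV sign thus holds for
$-0.24\le F_1\le0$, which includes the usual paramagnon model, and it is lost
between $F_1=-0.24$ and $-0.28$.

\head{E. The coefficient of $Q^2\ln Q$}

Let $\Pi$ be the matrix of $R=(\omega+i\vec n\cdot\vec q)^{-1}$ between the
interacting harmonics, so that $\Gamma=[(\omega A)^{-1}-\Pi]^{-1}$. A prime
denotes $\partial/\partial\omega$, and $\partial_i=\partial/\partial q_i$. We set
$q=1$ after differentiating. With subscripts $\pm$ for the momenta
$\vec q\pm\vec Q/2$,
$$\Tr(G_+G_--R_+R_-)=\Tr\big[\Gamma_+R_+^2R_-+\Gamma_-R_-^2R_+
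+\Gamma_+R_+R_-\Gamma_-R_+R_-\big].$$
In the first two terms we shift $\vec q$ so that $\Gamma$ does not depend on
$\vec Q$. After the frequency integration this adds the divergence of a vector
field of degree $-2$ in $\vec q$, which gives no logarithm. In the third term,
the average over the direction of $\vec Q$ turns $R_+R_-$ into
$-R'+Q^2R'''/72$. Collecting the terms of order $Q^2$,
$$V=\int_0^\infty\!ds\,\Tr\Big[\frac13\big(\Gamma\Pi''''+\Gamma\Pi'\Gamma\Pi'''\big)
-\sum_i\big(\partial_i^2\Gamma\,\Pi'\Gamma\Pi'
-\partial_i\Gamma\,\Pi'\partial_i\Gamma\,\Pi'\big)\Big].\eqno{(16)}$$
As a check, for a weak $F_0$ alone this gives
$V=-\frac23A_0^2\int sgg'''ds=\pi A_0^2/12>0$, the sign found in Ref.[11].

Define $X=\Gamma\Pi'$, $Y_i=\Gamma\partial_i\Pi$ and $B=\Gamma(s^2A)^{-1}$. Then
$\Gamma'=(B+X)\Gamma$, $\partial_i\Gamma=Y_i\Gamma$ and
$\sum_i\partial_i^2\Pi=-\Pi''$. These identities separate the total derivative
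$\frac13\Tr(\Gamma\Pi'''+X^3)'$ from the integrand. At $\delta=0$ its boundary
value follows from Eq.(8), and
$$\begin{gathered}V=\frac4{3\pi}-\frac8{3\pi^3}-\int_0^\infty I\,ds,\\
I=\Tr\Big[\frac13B\Gamma\Pi'''+BX^3+X^4
+\sum_i(2Y_i^2X^2-Y_iXY_iX)\Big].\end{gathered}\eqno{(17)}$$
We need a lower bound on $\int I\,ds$ for $0\le a\le2/13$, which corresponds to
$-0.4\le F_1\le0$.

{\it Notation and integrals.} Put $S=\sin\theta$, $p=S^2/\theta^2$ and
$\bar p=1-p$, so that $|ds|=d\theta/S^2$. We use the elementary inequalities
$$\frac4{\pi^2}\le p\le1,\quad e\le p,\quad\bar p\le\frac{\theta^2}3,\quad
\frac{1-e}{\theta^2}\le\frac4{\pi^2},\quad
\frac{\bar p}{S^2}\le1-\frac4{\pi^2}.\eqno{(18)}$$
The second is $\theta^3\cos\theta\le\sin^3\theta$. The last two follow from
$c_k>0$, since $\bar p/S^2$ is the derivative of $(1-e)/\theta$. We also use
$pS^2=p-e^2p^2$ and the following integrals over $0<\theta<\pi/2$:
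$$\begin{gathered}
\textstyle\int p=\Si(\pi)-\frac2\pi=1.21532,\qquad
\int e=\frac\pi2\ln2,\qquad\int e^2p=\frac\pi4,\\
\textstyle\int ep=\frac12\Si(\pi)=0.92597,\qquad
\int e^2p^2=\frac12\Si(2\pi)=0.70908,\\
\textstyle\int p^2=\frac43\Si(2\pi)-\frac23\Si(\pi)+\frac4{3\pi}-\frac8{3\pi^3}
=0.99465,\\
\textstyle\int ep^2=\frac2{\pi^3}+\frac34\int p^2=0.81049 .
\end{gathered}\eqno{(19)}$$

{\it The matrices.} We choose the basis $(1,\eta,\sqrt3n_1,\sqrt3n_2)$, with
$\eta=s+in_3-1/g$. The basis is held fixed under differentiation, and matrix
elements are taken without complex conjugation. The first two vectors, labelled
$0$ and $\eta$, form the longitudinal block $L$. The other two are labelled
$\perp$. With $\tau_j=sar_j$,
$$\Pi={\rm diag}(\theta,-h_0/3,h_1,h_1),\qquad
\Gamma={\rm diag}(-1/\theta,3\tau_0,-\tau_1,-\tau_1),$$
$$B={\rm diag}(0,r_0,r_1,r_1)/s .$$
From $\eta R=1-R/g$ and $\langle R^{k+1}\rangle=(-1)^kg^{(k)}/k!$ we find
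$$\Pi'_{00}=-\theta^2p,\qquad\Pi'_{0\eta}=-\theta\bar p,\qquad
\Pi'_{\eta\eta}=\bar p,\qquad\Pi'_\perp=-\theta h_0,$$
$$\Pi'''_\perp=-6S^4,\qquad\Pi'''_{\eta\eta}=S^2U,\qquad U=2pS^2-6(1-ep)^2 .$$
It follows that
$$X_L=\begin{pmatrix}\theta p&\bar p\\-\theta^2y&\theta y\end{pmatrix},\qquad
X_\perp=\tau_1\theta h_0,\qquad y=\frac{3\tau_0\bar p}\theta .\eqno{(20)}$$
By Eqs.(14) and (18), $0\le\theta^2y\le3ae\bar p$, $y\le ae$ and
$0\le X_\perp\le a\theta\le\theta p$.

Since $\partial_3\Pi=-\Pi-s\Pi'$, we have
$Y_3={\rm diag}(1,\lambda,\tau_1h_1,\tau_1h_1)-sX$, where
$\lambda=\tau_0h_0\in[0,1]$. For $i=1,2$ the matrix $\partial_i\Pi$ only couples
$\sqrt3n_i$ to the block $L$. Its entries are $-\sqrt{-1}\,\beta/\sqrt3$, with
$\beta=(\beta_0,\beta_\eta)=(\theta h_0,\,h_1-h_0)$. We now divide $I$ into four
parts.

{\it 1. The term with $\Pi'''$.} It is $I_1=aS^2(4r_1^2S^2+r_0^2U)$. The mean of
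$sh_1$ with the weight $4S^2d\theta/\pi$ is $3\ln2-\frac32<0.58$. Jensen's
inequality then gives $\int4r_1^2S^2d\theta\ge\pi/(1+0.58a)^2$.

The bound $h_1\ge\theta$ reads $1-ep\ge\frac23S^2$, so
$U\le2S^2\cos^2\theta$. Since $0\le1-r_0^2\le2a$, we get
$r_0^2U\ge U-4aS^2\cos^2\theta$. Eq.(19) gives $\int U d\theta=-1.5551$, and hence
$$\int I_1ds\ge\frac{\pi a}{(1+0.58a)^2}-1.556\,a-\frac\pi4a^2 .\eqno{(21)}$$

{\it 2. The transverse part of the terms with $BX^3$, $X^4$ and $Y_3$.} It is
$$I_2=2\big[r_1X_\perp^3/s+X_\perp^4+X_\perp^2(\tau_1h_1-sX_\perp)^2\big]\ge0 .$$

{\it 3. The terms with $Y_1$ and $Y_2$.} With $Z=X_L^2-X_\perp X_L+X_\perp^2$,
$$I_3=\frac{4\tau_1}3\beta^TZ\Gamma_L\beta=\frac{4\tau_1}3
\Big[-\frac{\beta_0^2}\theta Z_{00}
+3\tau_0\beta_\eta(2\beta_0Z_{0\eta}+\beta_\eta Z_{\eta\eta})\Big].$$
Eq.(20) gives $Z_{00}\le\theta^2p^2$, $Z_{0\eta}\ge\theta\bar py$ and
$Z_{\eta\eta}\ge-\theta^2\bar py$. The second term in the bracket is therefore
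non-negative, because $0\le\beta_\eta\le2h_0$. This leaves
$I_3\ge-12ae(1-e)^2p^2$, and
$$\int I_3ds\ge-\frac{48a}{\pi^2}\int ep(1-e)\,d\theta\ge-0.684\,a .\eqno{(22)}$$

{\it 4. The longitudinal part of the terms with $BX^3$, $X^4$ and $Y_3$.}
Multiplying the $2\times2$ matrices and using $1+s^2=1/\theta^2p$, we obtain
$$\begin{aligned}\frac{I_4}{\theta^2}={}&p^2+p^3(1-2e)\\
&+\Big[y^2\Big(\frac{y^2}p-2e\lambda y+\lambda^2\Big)+\frac{2\bar p^2y^2}p
+2e\bar py(y+2\lambda y+\lambda p)+\frac{r_0\theta^2y^3}e\Big]\\
&-\bar py\Big[4p(1-e)+2(1-\lambda+\lambda^2)+4y+\frac{4y^2}p
+\frac{r_0\theta^2}e(p+2y)\Big].\end{aligned}$$
The second line is non-negative since $e^2p\le1$. In the third line we use
$\theta^2y\le3ae\bar p$ for the prefactor, and $y\le ae\le ap$ inside the
bracket. Thus
$$I_4\ge\theta^2\big[p^2+p^3(1-2e)\big]
-3a(1+2a+2a^2)\,\bar p^2\big[4ep(1-e)+2e+S^2\big].$$
From Eq.(19), $\int[p+p^2(1-2e)]d\theta=0.58898$ and
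$\int\bar p\,[4ep(1-e)+2e+S^2]d\theta=0.7614$. With the last inequality (18),
$$\int I_4ds\ge0.58895-1.359\,a(1+2a+2a^2).\eqno{(23)}$$

The constant in Eq.(17) is $0.33841$. Adding Eqs.(21)--(23) we arrive at
$$V\le-0.2505+3.60\,a+3.51\,a^2+2.72\,a^3-\frac{\pi a}{(1+0.58a)^2}.\eqno{(24)}$$
The right-hand side increases with $a$, because $3.60>\pi$, and it is below
$-0.01$ at $a=2/13$. This completes the proof of (ii).

At $a=0$ no estimate is needed, and $V=0.33841-0.58898\simeq-0.251$. So even in
the paramagnon model with $F_0$ alone, the gradient term loses its second-order
sign before the Stoner point is reached.

\head{F. A small change of an arbitrary Landau function}

We now prove (iii). Let $G=R+R\Gamma R$ belong to the given parameters at
$\delta=0$. Let $P$ be the projector on the added harmonic $l$, and let
$\alpha=A_l\simeq(-1)^lb/2l^2$. In Eq.(6) each $G$ is replaced by the convergent
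series $\sum_kG(s\alpha PG)^k$. The region $s\ge1$ changes by $O(l\alpha)\to0$,
because $\|G\|\le K/s$ and $P$ has rank $2l+1$. From now on $s\le1$ and
$\sigma=s+1/l$.

{\it An estimate.} Let $\varphi$ be a polynomial of degree at most $3l$, and let
$t(\vartheta)=\varphi(\cos\vartheta)\sin\vartheta$. For $j\le5$,
$$\Big|\int_{-1}^1\frac{\varphi(x)\,dx}{(s+ix)^j}\Big|\le
K\min\big\{\sigma^{-j}\|t\|_1,\ \sigma^{1-j}\|t\|_\infty\big\},\eqno{(25)}$$
where for $j=1$ the second entry has an extra factor $\ln(4/\sigma)$.

To see this, put $x=\cos\vartheta$ and move the path to
${\rm Im}\,\vartheta=1/l$. There $|s+ix|\ge(\sigma+|{\rm Re}\,x|)/K$. For a
trigonometric polynomial of degree $n$, such a shift increases each norm by at
most $\exp(n/l)$ (Bernstein's inequality). On the two end segments, which have
length $1/l$, we have $|s+ix|\ge1$ and $|t|\le K\|t\|_\infty\le Kl\|t\|_1$. These
bounds give Eq.(25).

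Let $\rho(\vec n)$ be a fixed polynomial. Averaging over the azimuth and applying
Eq.(25), we obtain
$$\begin{gathered}\|P\rho R^jP\|\le K\sigma^{-j},\qquad
\|P\rho R^jP\|_{\rm tr}\le Kl\sigma^{1-j}\quad(j\ge2),\\
\|PR^j|\rho\rangle\|\le K\sigma^{1-j}.\end{gathered}\eqno{(26)}$$
The last bound again has the logarithm for $j=1$. The first uses that a product
of two normalized harmonics has $L^1$ norm at most one. The second, for the trace
norm, uses that the kernel of a unitary operator on the range of $P$ is bounded
by $2l+1$. The third uses that only $|m|\le\deg\rho$ contribute, and that for
fixed $m$ the function $\sqrt{\sin\vartheta}\,|Y_{lm}|$ is bounded uniformly
in $l$.

{\it Orders $k\ge2$.} The term of order $\alpha^k$ consists of $O(k^3)$ traces.
Each is a product of $k$ blocks $PG\cdots GP$, possibly with factors $n_i$, which
contain $k+4$ propagators in all. A block with $j$ propagators equals
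$P\rho R^jP$ plus a bounded number of terms
$PR^{j'}|\rho'\rangle\langle\rho''|R^{j''}P$, with bounded coefficients and
$j'+j''\le j+1$. It therefore obeys the first two bounds (26).

At least one block has $j\ge2$. We use the trace norm for this block and the
operator norm for the others. The term is then at most
$$(K|\alpha|)^k\,l\int_0^1s^k\sigma^{-k-3}ds\le(K|\alpha|)^k\,l^3 .$$
The sum over $k\ge2$ is $O(\alpha^2l^3)=O(1/l)$.

{\it First order.} The changes are $24\alpha\int s\Tr PG^5ds$ for $W$, and
$$4\alpha\sum_i\int s\,\Tr P\big(G^3n_iGn_iG+G^2n_iGn_iG^2+Gn_iGn_iG^3
+Gn_iG^3n_iG\big)ds\eqno{(27)}$$
for $V$. We insert $G=R+R\Gamma R$. The terms without $\Gamma$ are $O(l\alpha)$.
By Eq.(26), those with two or more $\Gamma$, or with the $O(s)$ part of Eq.(8),
are $O(\alpha l\ln^2l)$. All of these vanish as $l\to\infty$.

There remains one insertion of $-(2/\pi)|1\rangle\langle1|$ in the $j$-th of the
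five propagators. If it does not lie between the two $n_i$, it gives
$$-\frac{2\alpha}\pi\int_0^1s\,\langle R^{6-j}PR^j\rangle\,ds
=-\frac{2\alpha(2l+1)}{\pi(j-1)!(5-j)!}\int_0^1s\,g_l^{(j-1)}g_l^{(5-j)}ds .
\eqno{(28)}$$
Laplace's method in Eq.(10) gives $i^l\sqrt{2l/\pi}\,g_l(x/l)\to\exp(-x)$,
locally uniformly in complex $x$, and hence together with the derivatives. By
Eq.(26) and $|g_l(s)|\le|g_l(0)|$, the rescaled integrand is dominated by
$Kx(1+x)^{-4}$. The limit of Eq.(28) is therefore
$-\frac b{96}\binom4{j-1}$.

If the insertion lies between the two $n_i$, the projector $P=P^{(l)}$ is
replaced by
$$\sum_in_iP^{(l)}n_i=\frac{l+1}{2l+3}P^{(l+1)}+\frac l{2l-1}P^{(l-1)},$$
and the limit changes sign. The binomial coefficients add up to $16$ for $W$.
With these signs they add up to $8$, $4$, $8$ and $-12$ for the four terms of
Eq.(27). Hence $W$ changes by $-24\cdot16\,b/96=-4b$ and $V$ by
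$-4\cdot8\,b/96=-b/3$, which proves (iii).

\head{G. The transition and the specific heat}

We absorb the regular $1/N$ corrections into the distance $r$ from the transition
and into the Stoner coefficient $u>0$. The energy is then
$$E=N(r\Delta^2+u\Delta^4)-\frac W{48\pi^3v_F^3}\Delta^4\ln\frac1{|\Delta|}.
\eqno{(29)}$$
For $W>0$ this is negative at small $\Delta$ when $r=0$, which is the BKV
mechanism. For $W<0$ the logarithm reinforces $u$, and the minimum leaves
$\Delta=0$ continuously when $r$ becomes negative. At larger $\Delta$ the Stoner
energy, of order $N$, dominates and has no competing minimum. For $V<0$ the
logarithm also reinforces the stiffness $c$, so $\chi(Q)$ keeps its maximum at
$Q=0$. Both conditions hold for $-0.4\le F_1\le-0.28$, and for the Landau
functions of Sec.F when $b$, and then $l$, are large enough.

The argument of Ref.[16] is that a field gives the soft modes a mass, and so
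weakens fluctuations which oppose the order. In Eq.(4), however, the field enters
as a precession, $\omega\to\omega-i\Delta$, and the traces (6) have no definite
sign. Results (ii) and (iii) show that this argument does not determine the sign
in $d=3$.

The specific heat at the critical point now follows as in Ref.[7]. The parameters
$F_{l\ge1}$ do not change the leading damping, so each of the three critical modes
has $\chi^{-1}\propto\gamma_q+|\omega|$, with $\gamma_q=2v_Fcq^3/\pi$. A mode with
$\gamma_q\gg T$ contributes $\pi T/3\gamma_q$. Integrating down to
$q\propto T^{1/3}$, we obtain
$$C_V=\frac{T}{12\,v_Fc}\ln\frac1T+O(T).\eqno{(30)}$$
This is the law of Refs.[3,7]. What is new is that it belongs here to a critical
point which the non-analytic terms of the same order do not destroy.

Finally we state the limits of the result. Like the argument of Ref.[4] for a
first-order transition, it rests on the one-loop energy. The mass renormalization
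which gives the $\ln\ln$ of Ref.[14], the Cooper channel [16,17], and the feedback
of a stabilizing $q^2\ln q$ term on the critical behavior [19] are of higher
order in $1/N$. They can matter at the lowest energies, and we have not shown that
the expansion is uniform as $\delta\to0$. The model (3) has no $2k_F$ scattering,
and we make no claim about the Landau parameters of $Ni_xPd_{1-x}$ or of any other
material.
\vspace{1cm}

{\bf References}

[1] M.Crisan, I.Grosu, D.Bodea, On the Belitz-Kirkpatrick comment on ``Specific
heat of a Fermi system near ferromagnetic quantum phase transition'', arXiv
preprint, February 2001

[2] D.Belitz, T.R.Kirkpatrick, cond-mat/0102064

[3] I.Grosu, D.Bodea, M.Crisan, cond-mat/0101392

[4] D.Belitz, T.R.Kirkpatrick, T.Vojta, Phys.Rev.Lett. 82, 4707, (1999)

[5] M.Nicklas et al., Phys.Rev.Lett. 82, 4268, (1999)

[6] J.A.Hertz, Phys.Rev.B 14, 1165, (1976)

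[7] A.J.Millis, Phys.Rev.B 48, 7183, (1993)

[8] M.Brando, D.Belitz, F.M.Grosche, T.R.Kirkpatrick, Rev.Mod.Phys. 88, 025006,
(2016)

[9] S.Doniach, E.P.Wohlfarth, Proc.R.Soc.London A 296, 442, (1967)

[10] S.Misawa, Phys.Rev.Lett. 26, 1632, (1971); G.Barnea, D.M.Edwards, J.Phys.F
7, 1323, (1977)

[11] D.Belitz, T.R.Kirkpatrick, T.Vojta, Phys.Rev.B 55, 9452, (1997)

[12] G.J.Conduit, A.G.Green, B.D.Simons, Phys.Rev.Lett. 103, 207201, (2009)

[13] A.V.Chubukov, D.L.Maslov, A.J.Millis, Phys.Rev.B 73, 045128, (2006)

[14] D.L.Maslov, A.V.Chubukov, Phys.Rev.B 79, 075112, (2009)

[15] T.R.Kirkpatrick, D.Belitz, Phys.Rev.Lett. 124, 147201, (2020)

[16] D.Belitz, T.R.Kirkpatrick, arXiv:2601.19959

[17] D.Miserev, D.Loss, J.Klinovaja, arXiv:2603.06825

[18] C.J.Pethick, G.M.Carneiro, Phys.Rev.A 7, 304, (1973)

[19] T.Vojta, D.Belitz, R.Narayanan, T.R.Kirkpatrick, Z.Phys.B 103, 451, (1997)

\end{document}
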